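# A canonical Makanin-Razborov diagram for an arbitrary set of tuples in a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela associated a canonical Makanin-Razborov diagram with a set of tuples in a free group, provided that the set has a single ended diagram. We construct a canonical diagram for every set of tuples. Its resolutions may contain free products, closed surfaces and pinched curves. We prove that the diagram of minimal complexity is unique up to an equivalence of resolutions, and that it is dominated, up to closures, by every other diagram of the set. Consequently the descending chain condition and the ordinal rank extend to all sets, and every variety has a diagram that does not depend on a generating set.

---

Systems of equations over a free group $F$ were analyzed by Makanin [Ma] and Razborov [Ra]. Sela [Se1] used JSJ decompositions to encode their solutions in a finite diagram, and Berk [Be] showed that this diagram depends on a choice of generators.

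In [Se4] Sela considers sets of tuples that need not be varieties. He assigns a complexity to *single ended* diagrams, those in which no free product occurs at any level. He proves that a set that has such a diagram has an essentially unique one of minimal complexity (theorem 1.16 in [Se4]). General sets are deferred there to a sequel, which to our knowledge has not appeared.

The single ended assumption excludes every set with a free parameter, and without it two difficulties arise. First, free parameters can be replaced. The set of squares is covered by one free variable $y$, both through $x=y$ and through $x=y^2$. Second, curves on surfaces can be pinched, and the comparison of surfaces in [Se4] relies on this not happening.

In this paper we remove the assumption. We regard a tuple as a quotient map onto $F$, and consider its *deformations*, the free quotients $F*F_r$ through which it factors. A diagram of a set $U$ is required to cover $U$ together with the deformations that are permitted by some finite system of auxiliary equations (definitions 4.1 and 4.2). For a single ended set the auxiliary equations can be chosen to permit no deformation, so this requirement adds nothing (proposition 4.5).

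In theorem 4.4 we prove that every set has a diagram, and that all its diagrams of minimal complexity consist of the same resolutions, up to equivalence. Equivalent resolutions have the same rank, surfaces, abelian rank and limit group. They are connected by a chain in which consecutive towers map to closures of each other. We also prove that every other diagram, minimal or not, dominates the canonical one.

The result is not a verbatim extension of [Se4], in two respects. Our equivalence is weaker than the isomorphism of trimmed completions that is asserted there for single ended sets. We obtain an isomorphism statement only in the absence of abelian floors (corollary 4.8). Also, we do not know whether uniqueness persists for diagrams that cover $U$ but not its deformations. We treat only free groups.

In the first section we set up towers, following [Se2] and the topological language of [GLS]. In the second section we prove that a surface that is mapped into a tower either survives as one of its floors, or can be replaced by smaller surfaces. Surviving surfaces, and the exchange of parallel subsurfaces, come from [Se3] and [Se4], and the use of non-pinching maps follows [Pe]. The new case of pinched surfaces is handled by an $L^2$-cohomology count, in the spirit of [Pe-Th] and [Ja]. In the third section we deduce that towers of minimal complexity have formal solutions. Such solutions are constructed in [Se2] and [Kh-My] from specially built sequences, whereas here the sequence is given. In the last section we construct the canonical diagram.

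## §1. Towers and admissible families

Let $F$ be a fixed f.g. non-abelian free group. We use ultrafilters in place of subsequences. Given an index set with an ultrafilter, a *family* $\psi$ on a f.g. group $M$ consists of homomorphisms $\psi_i:M\to\Gamma_i$ into free groups. We suppress the index, and assertions about $\psi$ are meant for almost all $i$.

The *limit group* of $\psi$ is the quotient of $M$ by the elements that $\psi$ kills. It is f.p. [Se1], so $\psi$ descends to it. We say that $\psi$ *factors* through a family $\psi'$ on $M'$ if $\psi=\psi'\nu$, where $\nu:M\to M'$ does not depend on $i$. It factors *over* a common subgroup $A$ if $\nu$ is the identity on $A$.

Call a group *good* if it is f.g. and torsion-free, and its maximal abelian subgroups are f.g. and malnormal. We write $X_B$ for an aspherical complex with fundamental group $B$. Surfaces are compact and connected, and may be non-orientable.

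**Definition 1.1.** A *floor* over a good group $B$ is one of the following:

1. a *free* floor $B*\mathbb Z$;
2. a *closed* floor $B*\pi_1Q$, where $Q$ is a closed surface with $\chi(Q)<0$;
3. an *abelian* floor $B*_C(C\times\langle t\rangle)$, where $C\ne1$ is maximal abelian in $B$;
4. a *bounded* floor $B\cup Q=\pi_1(X_B\cup Q)$. Here $\chi(Q)<0$, the non-empty boundary of $Q$ is attached to $X_B$ along non-trivial loops, and we are given a map $r:Q\to X_B$ that extends the attaching map.

Each floor has a retraction $r$ onto $B$. It kills the new factor in (1) and (2), and sends $t$ to any chosen element of $C$ in (3).

A *tower* over $A$ is a sequence of floors $A=T_0<T_1<\dots<T_m=T$. A homomorphism $\psi$ from $T$ to a free group is *admissible* if:

- $\psi(t)\in\psi(C)$ for every abelian floor;
- for every bounded floor, $\psi|_Q$ is homotopic rel $\partial Q$ to $\psi r\varphi$, where $\varphi$ is a homeomorphism of $Q$ that fixes $\partial Q$ pointwise.

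An *admissible tower* is a tower with a family of admissible homomorphisms. The homeomorphisms $\varphi$ may depend on the index.

We order surfaces lexicographically by $(|\chi|,-b)$, where $b$ is the number of boundary components, and break ties by orientability. The *complexity* of a tower is the non-increasing list of its surfaces, followed by the number of its abelian floors. Free floors are not counted. Complexities are well-ordered lexicographically.

We use the following standard consequences of Bass-Serre theory. A floor over a good group is good. The centralizer of $1\ne b\in B$ does not grow in a floor, unless the floor is abelian and $b$ is conjugate into $C$. A non-cyclic abelian subgroup of a floor is conjugate into $B$ or into $C\times\langle t\rangle$. None of this uses the map $r$.

**Lemma 1.2.** *Let $T$ be an admissible tower over $A$, with family $\psi$.*

1. *The free and closed floors can be moved to the bottom. If the attaching loops of a bounded floor $Q$ are homotopic into $X_A$, then $T$ is an admissible tower over $A\cup Q$.*
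2. *Let $C\neq1$ be maximal abelian in $A$. Its centralizer in $T$ is $C\times Z$, where $Z$ is free abelian and $\psi(Z)\subset\psi(C)$. Any basis of $Z$ can be taken as the generators of the first floors of an admissible tower structure over $A$.*

*Proof:* Attach the indicated floors first. Then attach the others in their original order, with the same attaching maps and retractions, so that they remain admissible. In (2) the indicated floors are those that extend a conjugate of the centralizer of $C$. After conjugating their generators they form $A*_C(C\times Z)$, which does not depend on the basis of $Z$. By the description of centralizers, the remaining abelian floors still extend maximal abelian subgroups. ∎

**Lemma 1.3.** *Let $T$ be an admissible tower over $B$, with family $\psi$. Suppose that $\psi|_B$ factors, via $\nu:B\to B'$, through a family on a good group $B'$. Then $\nu$ extends to a factorization of $\psi$ through an admissible tower over $B'$, whose complexity is at most that of $T$.*

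*Proof:* It suffices to treat one floor. Free and closed floors are kept. For an abelian floor, if $\nu(C)=1$ then $\psi(t)=1$, and we send $t$ to $1$. Otherwise we extend the centralizer of $\nu(C)$.

A bounded floor is attached to $X_{B'}$ through $\nu$. If no attaching loop dies, this is the required floor. Otherwise cap the dead boundary components with disks to obtain $\hat Q$. The resulting group is that of $X_{B'}\cup\hat Q$ with some extra arcs. These give free floors, except for one that joins $\hat Q$ to $X_{B'}$ if $\hat Q$ is closed. The maps $r$ and $\varphi$ extend to $\hat Q$. So if $\chi(\hat Q)<0$ we obtain an admissible floor with a smaller surface.

Suppose that $\chi(\hat Q)\ge0$. It is not a disk, since its attaching loop is non-trivial. On a Möbius band $\varphi$ is isotopic to the identity, and we map the band into $X_{B'}$ by $r$. On an annulus $\varphi$ is a power of the Dehn twist, and we map the annulus to an abelian floor along its boundary.

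If $\hat Q$ is closed, then $\psi(\pi_1\hat Q)$ is cyclic, so we may replace $\pi_1\hat Q$ by its maximal free abelian quotient $\mathbb Z^d$. Embed the latter in $\langle y\rangle\times\mathbb Z^d$, and let $\psi(y)$ generate $\psi(\mathbb Z^d)$. This uses one free floor and $d$ admissible abelian floors. ∎

We use the following results from the theory of limit groups.

**Theorem 1.4** (sections 3–5 and 8 in [Se1]). *Limit groups are f.p. and good, and there is no infinite sequence of proper epimorphisms between them. A limit group that contains no $\mathbb Z^2$ is hyperbolic. Consider either:*

- *(a) the homomorphisms to free groups from a freely indecomposable limit group $L$, which is neither abelian nor a closed surface group; or*
- *(b) the retractions onto a non-abelian free group $P$ from a restricted limit group $L\ne P$, which is freely indecomposable relative to $P$.*

*Then there are finitely many proper quotients of $L$, such that each of these homomorphisms factors through one of them after precomposition with a modular automorphism.*

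The modular group is defined by the JSJ decomposition of $L$, whose edge groups are non-trivial and abelian. It is generated by Dehn twists along edges, by homeomorphisms of the QH surfaces that fix their boundaries, and by automorphisms of abelian vertex groups that fix the incident edge groups. In case (a) it also contains the inner automorphisms. In case (b) it fixes $P$, which lies in a rigid vertex group.

The next proposition is the construction of the completion [Se2], in the form that we need.

**Proposition 1.5.** *Let $\psi$ be a family on a f.g. group $M$.*

1. *It factors through an admissible tower over the trivial group.*
2. *If it maps a f.g. non-abelian free subgroup $P<M$ isomorphically onto a free factor, then it factors over $P$ through an admissible tower over $P$.*

*Proof:* In (2), $\psi(M)=P*F_m$ by Kurosh's theorem, and $m$ is bounded, hence almost everywhere constant. Replacing $M$ and $P$ by $M*F_m$ and $P*F_m$, we may assume that $\psi$ consists of retractions onto $P$.

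In both parts replace $M$ by the limit group $L$ of $\psi$, and argue by induction on proper quotients. If $L$ is freely decomposable (relative to $P$), take the free product of towers for the factors. If $L=P$, or $L$ is a closed hyperbolic surface group, there is nothing to prove. An abelian $L$ is treated as at the end of the proof of lemma 1.3.

Otherwise $\psi=\psi'\Phi$, where $\Phi$ is modular and the limit group of $\psi'$ is a proper quotient of $L$. We absorb inner automorphisms in $\psi'$. Then $\Phi$ is induced by a self-map of the JSJ graph of spaces of the following form, since the generators have this form and it is preserved by composition:

- it is the identity on the rigid vertex spaces;
- it is a homeomorphism $\varphi_Q$ on each QH surface $Q$;
- it is an automorphism $\alpha_R$, fixing the incident edge groups, on each abelian vertex group $R$;
- it inserts in each edge $e$ an element $z_e$ that centralizes the edge group.

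We build a tower $L^+$ over $L$. Attach a second copy $Q'$ of each $Q$ along $\partial Q$, with the identification $Q'\to Q$ as retraction. For each edge $e$ extend the centralizer of its edge group by a generator $t_e$. For each $R$ write $R=R_0\times\langle p_1,\dots,p_d\rangle$, where $R_0$ is the least direct factor that contains the incident edge groups, and extend the centralizer of $R$ by generators $t_1,\dots,t_d$.

Define $\iota:L\to L^+$ by sending $Q$ to $Q'$, inserting $t_e$ in $e$, fixing $R_0$, and sending $p_s$ to $p_st_s$. Extend $\psi'$ to $L^+$ by $\psi'\varphi_Q$ on $Q'$, and by
$$t_e\mapsto\psi'(z_e),\qquad t_s\mapsto\psi'(p_s^{-1}\alpha_R(p_s)).$$
This extension is admissible, and its composition with $\iota$ is $\psi$. By induction $\psi'$ factors through an admissible tower, and lemma 1.3 completes the proof. ∎

We also need a version for free products (cf. [Ja-Se]). Its proof uses the familiar device of treating syllables as letters (see [Di-Lo]).

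**Lemma 1.6.** *Let $A^0,\dots,A^k$ be f.g. groups with homomorphisms to a f.p. group $N$. Let $\psi:N\to\Gamma^0*\dots*\Gamma^k$ be a family, such that $\psi(A^j)\subset\Gamma^j$ and $\psi(A^0)$ is non-abelian. Then there are limit groups $N^j$, with families into $\Gamma^j$, such that $\psi$ factors through an admissible tower over $N^0*\dots*N^k$, by a map that sends $A^j$ into $N^j$.*

*Proof:* Choose a finite presentation of $N$ with relators of length three, whose generators include generators of the $A^j$. Let $W$ be the free group with one letter for each pair $\{s,s^{-1}\}$ of non-trivial elements in a factor $\Gamma^j$. Reading normal forms gives a set-theoretic section $\sigma$ of the evaluation map $W\to\Gamma^0*\dots*\Gamma^k$. If $xyz=1$, then $\sigma(x)\sigma(y)\sigma(z)$ is either trivial or conjugate to $s_1s_2s_3$, a product of three letters from one factor whose value is $1$.

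Let $P$ be the free factor of $W$ generated by the letters that arise in this way from the relators, and by the letters that represent the generators of the $A^j$. The pattern of these letters (which occur, which coincide up to inversion, and from which factor they come) is almost everywhere constant. So we may regard $P$ as a fixed group.

Let $\tilde N$ be generated by $P$, the generators of $N$, and an element $p_R$ for each relator $R$. Impose the relation $R=p_Rs_1s_2s_3p_R^{-1}$ or $R=1$, according to the pattern, and equate the generators of the $A^j$ with their letters (or with $1$). Applying $\sigma\psi$ to the generators of $N$ gives a family $\tilde N\to W$ that is the identity on $P$. By proposition 1.5 it factors through an admissible tower over $P$. We compose the family on this tower with the evaluation map.

Let $N^j$ be the limit group of the evaluation on the letters of $P$ that come from $\Gamma^j$. Apply lemma 1.3 to $P\to N^0*\dots*N^k$. The products $s_1s_2s_3$ die in the resulting tower, so the map from $\tilde N$ induces the required map from $N$. ∎

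## §2. Surfaces that are mapped into a tower

Throughout this section $T=T_m$ is an admissible tower over $A$, with family $\psi$, and $X_j=X_{T_j}$. We first show that a subgroup of $T$ needs only those surfaces that it can detect.

**Definition 2.1.** A subgroup is *tied* to a subgroup $K$ if it is obtained from $K$ in finitely many steps, each adjoining an element that commutes with a non-trivial element already present.

Let $H<T$ be a f.g. subgroup that contains $A$, and let $H_j$ be its image in $T_j$ under the retractions. The surface $Q$ of the floor $T_j$ is *seen* by $H$ if a conjugate of $\pi_1Q$ lies in a subgroup of $T_j$ that is tied to $H_j$.

**Lemma 2.2.** *For a suitable choice of the retractions of the abelian floors, $\psi|_H$ factors over $A$ through an admissible tower over $A$, in which every surface is at most as large as a surface that is seen by $H$.*

*Proof:* Starting with $K_m=H$, we construct subgroups $K_j<T_j$ that are tied to $H_j$. We also construct towers $K_j^+$ over $K_{j-1}$, whose surfaces are copies of seen ones, and maps $K_j\to K_j^+\to T_j$ whose composition is the inclusion. The pull-back of $\psi$ to $K_j^+$ will be admissible. As $K_0=A$, the lemma then follows by applying lemma 1.3 repeatedly, from the bottom up.

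Given $K_j$, we first arrange that $r(K_j)$ is tied to $H_{j-1}$. Consider a step that adjoins an element $g$ commuting with $k\ne1$. It suffices that $r(k)=1$ imply $r(g)=1$. This holds if $\langle k,g\rangle$ is cyclic, or is conjugate into $T_{j-1}$. Otherwise the floor is abelian, and $k$ is conjugate into $C\times\langle t\rangle$. We then choose $r(t)$ to be a high power of an element of $C$, so that none of these finitely many elements $k$ is killed.

After renaming $t$ we may assume that $r(t)=1$. We model an abelian floor by a cylinder, a torus with fundamental group $C$ times $[0,1]$, whose two ends are attached by the same map.

The cover of $X_j$ that corresponds to $K_j$ consists of covers of $X_{j-1}$, joined by covers of the new piece. Finitely many of these carry $K_j$. Call a cover of the new piece *large* if it is a finite cover of $Q$, or a cover of the cylinder with non-trivial fundamental group. The other covers can be replaced by graphs, since a non-compact surface deformation retracts onto the union of its boundary and a graph. Only finitely many edges of these graphs are needed.

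Let $K_{j-1}$ be generated by $r(K_j)$ and, for each large piece, by the corresponding conjugate of $r(\pi_1Q)$ or of $C$. The first is generated by elements that have a power in $r(K_j)$. The second is abelian and meets $r(K_j)$ non-trivially. So $K_{j-1}$ is tied to $H_{j-1}$. Similarly, if $Q$ has a large cover then $Q$ is seen.

Let $X'$ be the cover of $X_{j-1}$ that corresponds to $K_{j-1}$. The retraction lifts to a map from the cover of $X_j$ to $X'$. On each large piece this lift descends to $Q$, or to the cylinder. Use it to attach a copy of $Q$, or of the cylinder, to $X'$ (a closed $Q$ is attached by an edge). Also attach an edge for each of the remaining edges.

If several cylinders extend the same centralizer, let their generators commute, as their images do in $T_j$. This gives $K_j^+$ and the two maps. The copied floors inherit their admissibility from $T_j$. ∎

For the rest of the section let $S$ be a surface with $\chi(S)<0$. Either its boundary is attached to $X_A$ along non-trivial loops, or $S$ is closed and $A$ is trivial. Put $B=A\cup S$. Let $f:B\to T$ be the identity on $A$, and let $f_j:B\to T_j$ be its compositions with the retractions.

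Homotopies fix $X_A$, or are free if $S$ is closed. In the latter case we may conjugate $f$, since conjugation preserves admissibility. A simple closed curve is *essential* if it bounds no disk. A map is *pinching* if it kills an essential simple closed curve.

**Lemma 2.3.** *Suppose that $f_j$ is not pinching.*

1. *If the floor $T_j$ is free or closed, then either $f_j$ is homotopic into $X_{j-1}$, or $S$ is closed and $f_j$ is homotopic to a map into the closed surface $Q$, with image of finite index.*
2. *If the floor is bounded, then after a homotopy $f_j$ maps finitely many disjoint subsurfaces $D$ with essential boundary by maps $(D,\partial D)\to(Q,\partial Q)$ with images of finite index, and maps the rest into $X_{j-1}$. Each $D$ satisfies $|\chi(D)|\geq|\chi(Q)|$. If equality holds, we may assume that $D\to Q$ is a homeomorphism.*

*Proof:* Consider a non-pinching map of a surface into a union of aspherical spaces joined by edges, with the boundary mapped off the edges. The preimages of the midpoints of the edges are killed curves. They are therefore inessential, and can be removed by a homotopy. This proves (1), because an infinite cover of $Q$ is homotopy equivalent to a graph.

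For (2), make $f_j$ transverse to curves parallel to $\partial Q$, and remove the inessential preimages. If a piece $D$ has an image of infinite index, lift it to the corresponding cover of $Q$. This cover retracts onto the union of its boundary and a graph. By the previous paragraph $D$ is homotopic rel boundary into $\partial Q$, and it can be pushed out of $Q$.

For the remaining pieces the inequality follows by comparing ranks of free groups. Equality forces an isomorphism of fundamental groups. By Nielsen's theorem, a map of pairs between surfaces with $\chi<0$ that induces an isomorphism is homotopic, as a map of pairs, to a homeomorphism (theorem 13.1 in [He]). ∎

**Lemma 2.4.** *Suppose that the surface $Q$ of the floor $T_j$ is seen by $f(B)$, and is not smaller than $S$. Then $f_j$ is injective, and $T_j$ is an admissible tower over $f_j(B)$.*

*Proof:* We first show that $f_j$ is not pinching. Take cohomology with coefficients in the algebra $V$ of operators affiliated with the von Neumann algebra of $T_j$. Modules over $V$ have an additive dimension with $\dim V=1$ (chapter 8 in [Lu]). If $g\ne1$, then $g$ has infinite order, so $g\pm1$ is invertible in $V$.

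Thus a circle with non-trivial image in $T_j$ is acyclic, and a surface $Z$ with non-trivial image has $H^0(Z)=H^2(Z,\partial Z)=0$. It follows that $\dim H^1(Q)=|\chi(Q)|$, and that $\Omega=H^1(X_j,X_{j-1})$ maps onto $H^1(Q)$.

If a cocycle $\delta$ vanishes at $k\ne1$, and $g$ commutes with $k$, then
$$(k-1)\delta(g)=(g-1)\delta(k)=0,$$
so $\delta(g)=0$. Hence a cocycle that vanishes on a subgroup vanishes on every subgroup tied to it. Since $Q$ is seen, a class that pulls back to zero on $B$ is zero on $Q$. Therefore the image of $\Omega$ in $H^1(S,\partial S)$ has dimension at least $|\chi(Q)|$.

Suppose that $f_j$ kills an essential simple closed curve $\gamma$. We may assume that every component of $S\setminus\gamma$ has a non-trivial image. To see this, note that $f_j(B)$ is non-abelian, since a subgroup tied to an abelian one is abelian. A component with trivial image misses $\partial S$. If $\gamma$ were non-separating, $S$ would be closed with cyclic image. So $\gamma$ separates, and the other side has a non-trivial image. Replace $\gamma$ by a non-separating curve in the side with trivial image.

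Now $f_j$ extends to $Y=S\cup_\gamma D^2$, and $H^0(Y,\partial S)=0$. The group $H^2(Y,\partial S)$ is a quotient of
$$H^2(Y,D^2\cup\partial S)=\bigoplus_Z H^2(Z,\partial Z)=0,$$
where $Z$ runs over the components of $S$ cut along $\gamma$. So $\dim H^1(Y,\partial S)=|\chi(S)|-1$. The map from $\Omega$ factors through this module, so $|\chi(Q)|<|\chi(S)|$, a contradiction.

Hence lemma 2.3 applies. The group $f_j(B)$ is not conjugate into $T_{j-1}$, for then the same would hold for every subgroup tied to it.

If $Q$ is closed, then $S$ is closed and maps to $Q$ with image of finite index. Since $|\chi(Q)|\ge|\chi(S)|$, comparing mod 2 Betti numbers shows that the map is onto on $\pi_1$ and bijective on $H^1(\,\cdot\,;\mathbb Z/2)$. The cup product on $S$ is non-zero, so the two cup product forms are isometric, and $S$ is homeomorphic to $Q$. By the Hopf property $f_j$ maps $\pi_1S$ isomorphically onto a conjugate of $\pi_1Q$. Now apply lemma 1.2.

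If $Q$ is bounded, there is a piece $D$, and $|\chi(Q)|\le|\chi(D)|\le|\chi(S)|$. So equality holds, $D$ is the only piece, and it is mapped homeomorphically onto $Q$. Its complement consists of annuli and Möbius bands. As $Q$ has no more boundary components than $S$, the complement consists only of collars of $\partial S$. Thus the floor $Q$ is the surface $S$, attached along $X_A$, and lemma 1.2 applies again. ∎

It remains to pass from $f_j$ back to $f$. The next lemma deals with the abelian floors.

**Lemma 2.5.** *Let $T'$ be an admissible tower over $B=A\cup S$. Let $\gamma$ be an essential two-sided simple closed curve in $S$, and let $\tau\in T'$ commute with $\gamma$. Then twisting the inclusion of $B$ along $\gamma$ by $\tau$ gives an embedding, and $T'$ is an admissible tower over its image.*

*Proof:* Let $C$ be the centralizer of $\gamma$ in $B$. By lemma 1.2, $T'$ is an admissible tower over $B^+=B*_C(C\times Z)$, and $\tau\in C\times Z$.

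The group $C$ is generated by $\gamma$, or by the core of a Möbius band that $\gamma$ bounds, or is conjugate into $A$ if $\gamma$ is boundary parallel. In each case it lies in a vertex group adjacent to $\gamma$, in the splitting of $B$ along $\gamma$. Enlarging that vertex group by $C\times Z$ gives a splitting of $B^+$.

The Dehn twist by $\tau$ in this splitting is an automorphism $\sigma$ of $B^+$. It extends the twisted inclusion, and acts on $C\times Z$ by conjugation. Hence $B^+$ is obtained from $\sigma(B)$ by admissible abelian floors along $\sigma(C)$. ∎

**Proposition 2.6.** *At least one of the following holds:*

- *(a) $\psi f$ factors over $A$ through an admissible tower over $A$, in which every surface is smaller than $S$;*
- *(b) $f$ is injective, and $T$ is an admissible tower over $f(B)$.*

*Proof:* Apply lemma 2.2 to $H=f(B)$. If all the seen surfaces are smaller than $S$, then (a) holds. Otherwise, by lemma 2.4, there is a $j$ such that $f_j$ is injective and $T_j$ is an admissible tower over $f_j(B)$. We show that this property passes from $j$ to $j+1$. Since $f_j=rf_{j+1}$, the map $f_{j+1}$ is injective, and in particular is not pinching.

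If the floor $T_{j+1}$ is free or closed, then $f_{j+1}$ is homotopic to $f_j$ by lemma 2.3. (It does not map into the new factor, which $r$ kills.) There is then nothing to prove.

If the floor is abelian, make $f_{j+1}$ transverse to the middle of the cylinder and remove the inessential preimages. This shows that $f_{j+1}$ is obtained from $f_j$ by twisting along disjoint essential two-sided curves, by elements that centralize them. Apply lemma 2.5 to each curve in turn.

Suppose that the floor is bounded, with surface $Q$, and consider the pieces $D$ of lemma 2.3. If there are none, then $f_{j+1}$ is homotopic to $f_j$. Otherwise identify $B$ with $f_j(B)$, and let $\pi:T_j\to B$ be a retraction, so that $\pi rf_{j+1}$ is the identity.

Up to conjugacy, $\pi r(\pi_1Q)$ contains $\pi_1D$ with finite index. But $\pi_1D$ is a non-abelian vertex group in a splitting of $B$ with cyclic edge groups, so it has no proper overgroup of finite index. Thus $\pi_1Q$ retracts onto its finite index subgroup $f_{j+1}(\pi_1D)$. Since $\pi_1Q$ is torsion-free, the index is $1$, and we may assume that $D\to Q$ is a homeomorphism. There is only one piece, since two pieces would give conjugate non-abelian groups at distinct vertices of such a splitting.

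The map $f_j$ is homotopic to the inclusion of $S$ in $X_B\subset X_j$. Changing the attaching map of $Q$ by this homotopy, we may write $X_{j+1}=X_j\cup D'$. Here $D'$ is a second copy of $D\subset S$, attached along $\partial D$, and $r$ identifies $D'$ with $D$. The map $f_{j+1}$ becomes the inclusion of $S'=(S\setminus D)\cup D'$.

By lemma 1.2, $T_{j+1}$ is an admissible tower over the group of
$$(X_A\cup S)\cup D'=(X_A\cup S')\cup D .$$
The right hand side is a bounded floor over $f_{j+1}(B)$, with retraction $D\to D'$. It is admissible, because $\psi|_{D'}\simeq\psi|_D\circ\varphi$ gives $\psi|_D\simeq\psi|_{D'}\circ\varphi^{-1}$. ∎

## §3. Minimal charts and formal solutions

From now on all homomorphisms between groups that contain $F$ are the identity on $F$. Fix a f.p. group $E$ that contains $F$. For sets of $\ell$-tuples take $E=F*F_\ell$, so that $F^\ell=\operatorname{Hom}(E,F)$.

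A *marked group* is a f.p. group $M>F$ with a homomorphism $\mu:E\to M$. A homomorphism is *marked* if it respects the markings. Marked towers are towers over $F$, and we place their free and closed floors at the bottom.

**Definition 3.1.** A *point* of a f.g. group $M>F$ is an epimorphism $q:M\to\Gamma_q=F*F_r$. Its *rank* is $r$. Points with the same kernel are identified. We write $q'\ge q$, and call $q'$ a *deformation* of $q$, if $\ker q'\subset\ker q$.

A marked tower $T$ *charts* a point $q$ of $E$ if there is an admissible $\tilde q:T\to\Gamma_q$ with $\tilde q\mu=q$, such that $\ker\theta\mu=\ker q$ for every deformation $\theta$ of $\tilde q$.

A *minimal chart* of a family of points of $E$ is a marked tower that charts almost all of them, and has least complexity among such towers.

By Kurosh's theorem, every homomorphism $M\to F*F_s$ defines a point by passing to its image. Ranks are bounded by the number of generators of $M$. By the Hopf property, a proper deformation has strictly larger rank.

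**Definition 3.2** (cf. [Se2]). A *closure* $T^c$ of a tower $T$ is built floor by floor. The free, closed and bounded floors are kept. An abelian floor $C\times\langle t\rangle$ is replaced by $C'\times\langle t'\rangle$, where $C'$ is the centralizer of $C$ in the part already built, and $t=c\,t'^{\,n}$ for some $c\in C'$ and $n\ge1$.

By normal forms, $T$ embeds in $T^c$.

**Theorem 3.3.** *Let $T$ be a minimal chart of a family $q$ of points of $E$.*

1. *$T$ is a limit group, and $\mu(E)<T$ is the limit group of $q$.*
2. *Let $N$ be a marked group, such that almost every point in the family extends to a homomorphism $N\to\Gamma_q$. Then there is a marked homomorphism from $N$ to a closure of $T$.*

*Proof:* Let $N$ be as in (2); for (1) take $N=E$. Write the bottom of $T$ as
$$T_0=A^0*\pi_1S_1*\dots*\pi_1S_k,\qquad A^0=F*F_s,$$
with the $S_j$ closed. Let $T_1,\dots,T_m$ be the remaining floors.

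We first make the free parameters independent. Let $\Gamma'$ be the abstract free product of $\Gamma^0=A^0$ and the groups $\Gamma^j=\tilde q(\pi_1S_j)$. Let $g:\Gamma'\to\Gamma_q$ be the natural map. The obvious map $T_0\to\Gamma'$ extends to an admissible $\theta:T\to\Gamma'$ with $g\theta=\tilde q$. On an abelian floor with $\tilde q(t)=\tilde q(c)$, $c\in C$, put $\theta(t)=\theta(c)$. On a bounded floor use $\theta r\varphi$, with the homeomorphism $\varphi$ of $\tilde q$.

Since $\theta$ is a deformation of $\tilde q$, we have $\ker\theta\mu=\ker q$. So $\theta\mu=\lambda q$ for some $\lambda:\Gamma_q\to\Gamma'$. Composing the given extension to $N$ with $\lambda$, we obtain a family $\psi$ on the pushout $N*_ET$ that extends $\theta$. Let $L$ be its limit group.

The minimality of $T$ is used in the following form:

(∗) *The family $\theta$ does not factor over $F$ through an admissible tower over $F$ of smaller complexity.*

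Indeed, after composition with $g$ such a tower would chart $q$, since deformations on it restrict to deformations of $\tilde q$. By lemma 1.3, (∗) also holds for the restriction of $\theta$ to each $T_j$.

We prove by induction on $j$ that $\psi$ factors through an admissible tower $T'$ over a closure $T_j^c$ of $T_j$. The map $L\to T'$ will restrict to the natural embedding of $T_j$, and the family on $T_j^c$ will be admissible.

Let $j=0$. By lemma 1.6, $\psi$ factors through an admissible tower over some $N^0*\dots*N^k$. By proposition 1.5, the family on $N^0$ factors through an admissible tower $T^0$ over $A^0$. Likewise, the family on each other $N^l$ factors through an admissible tower $T^l$ over the trivial group.

Apply proposition 2.6 to $\pi_1S_l\to T^l$. Alternative (a) contradicts (∗), so $T^l$ is an admissible tower over $\pi_1S_l$. Thus $T^0*\dots*T^k$ is an admissible tower over $T_0$, and lemma 1.3 provides $T'$.

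Suppose that $T'$ is an admissible tower over $T_{j-1}^c$. If $T_j$ is a bounded floor with surface $S$, then $T\to T'$ induces a map $T_{j-1}^c\cup S\to T'$. Alternative (a) of proposition 2.6 again contradicts (∗). So $T'$ is an admissible tower over $T_j^c=T_{j-1}^c\cup S$.

If $T_j$ is an abelian floor $C\times\langle t\rangle$, let $C'$ be the centralizer of $C$ in $T_{j-1}^c$. The image of $t$ lies in the group $C'\times Z$ of lemma 1.2. It does not lie in $C'$, since otherwise $\theta|_{T_j}$ would factor through $T_{j-1}^c$, contrary to (∗). So it equals $c\,t'^{\,n}$, where $c\in C'$, $n\ge1$, and $t'$ belongs to a basis of $Z$. By lemma 1.2 we may take $t'$ to generate the first floor of $T'$, and this floor is $T_j^c$.

For $j=m$, compose with the retraction $T'\to T^c$. We obtain a map $L\to T^c$ that restricts to the natural embedding of $T$. This proves (2), and shows that $T$ embeds in the limit group $L$. Finally, an element $w\in E$ dies in $L$ exactly when $\theta\mu(w)=1$, that is, when $q(w)=1$. This proves (1). ∎

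## §4. The canonical diagram of a set of tuples

Let $U\subset\operatorname{Hom}(E,F)$ be an arbitrary set. Its elements are points of rank $0$. We first specify which auxiliary equations may be used to restrict their deformations.

**Definition 4.1.** A point $p$ of a marked group $M$ is *thin* if $p'\mu$ is onto $\Gamma_{p'}$ for every deformation $p'$ of $p$.

A *thin lifting* $\Pi$ of $U$ consists of finitely many marked groups and, for each $u\in U$, a thin point $\tilde u:M\to F$ of one of them with $\tilde u\mu=u$. We put
$$D_\Pi=\{(u,p\mu)\ :\ u\in U,\ p\ge\tilde u\}.$$

Thinness says that the auxiliary variables bring no free parameters of their own. The lifting with $M=E$ is always thin.

Two thin liftings $\Pi,\Pi'$ have a common refinement $\Pi''$, given by the pushouts $M*_EM'$. It is thin, because in any deformation the images of $M$ and of $M'$ both equal the image of $E$. Moreover $D_{\Pi''}\subset D_\Pi\cap D_{\Pi'}$.

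**Definition 4.2.** A *resolution* is a pair $R=(T,r)$ of a marked tower and an integer $r\geq 0$, its *rank*. Its *complexity* is $r$, followed by the complexity of $T$. A point of $E$ *factors* through $R$ if it has a deformation of rank $r$ that is charted by $T$.

A *diagram* of $U$ is a finite set of resolutions such that, for some thin lifting $\Pi$, every point that occurs in $D_\Pi$ factors through one of them.

Resolutions $(T,r)$ and $(T',r)$ are *commensurable* if $T$ and $T'$ are minimal charts of one and the same family of points of rank $r$. *Equivalence* is the equivalence relation generated by commensurability. The *complexity* of a diagram is the non-increasing list of the complexities of the equivalence classes that occur in it, ordered lexicographically.

In a diagram, every $u\in U$ extends to an admissible homomorphism from one of the towers to $F$. Commensurable resolutions have the same complexity. By theorem 3.3 they have the same limit group $\mu(E)$, and each of the two towers has a marked homomorphism to a closure of the other. We count classes, rather than resolutions, because several towers may be needed to cover different congruence classes of exponents in the abelian floors.

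For example, fix $1\ne a\in F$ and let $U=\{(c,\,c^nac^{-n}):1\neq c\in F,\ n\in\mathbb Z\}$. Let $T$ be the abelian floor over $F*\langle y\rangle$ along $\langle y\rangle$, marked by $(y,tat^{-1})$. Every deformation of the lift $y\mapsto c$, $t\mapsto c^n$ satisfies $t=y^n$. So these lifts are thin, and $(T,1)$ is a diagram of $U$ of rank one, although $U$ is Zariski dense in $F^2$.

**Lemma 4.3.** *Let $\mathcal C$ be a set of resolutions, no finite subset of which is a diagram of $U$. Then there is an ultrafilter on the set of pairs $(u,q)$ such that:*

1. *it contains $D_\Pi$ for every thin lifting $\Pi$;*
2. *for each $R\in\mathcal C$, almost no $q$ factors through $R$;*
3. *some marked tower charts almost every $q$.*

*Proof:* Given a thin lifting $\Pi$ and a finite subset of $\mathcal C$, let $W\subset D_\Pi$ consist of the pairs for which $q$ factors through no member of that subset. These sets are non-empty, and the intersection of any two contains a third.

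Choose one of them, $W_0\subset D_{\Pi_0}$, for which the maximal rank $r$ of its points is least. Every $W\subset W_0$ contains points of rank $r$. So some ultrafilter contains all the sets $W$, as well as the set of pairs of rank $r$. It satisfies (1) and (2).

Let $(u,q)\in W_0$ have rank $r$, and write $q=p\mu$ with $p\ge\tilde u$. If $p'\ge p$, then $(u,p'\mu)\in W_0$, since $q$ factors through every resolution through which $p'\mu$ does. By thinness $p'$ and $p'\mu$ have the same rank, which is at most $r$. Hence $p'=p$, so $p$ has no proper deformation.

Almost all these points $p$ belong to a single marked group $M$ of $\Pi_0$. By proposition 1.5 they factor through an admissible tower $T$ over $F$, which we mark through $M$. A deformation on $T$ restricts to a deformation of $p$, and so has the same kernel on $E$. Thus $T$ charts almost every $q$. ∎

We can now prove the main theorem.

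**Theorem 4.4** (cf. theorem 1.16 in [Se4]). *Let $U$ be any set of $\ell$-tuples in $F$, or more generally any subset of $\operatorname{Hom}(E,F)$.*

1. *$U$ has a diagram, and any two diagrams of minimal complexity consist of the same equivalence classes of resolutions.*
2. *Each of these classes contains a resolution $(T,r)$ for which $T$ is a minimal chart of a family of points $q$ of rank $r$. These points are deformations of elements $u\in U$, and almost every pair $(u,q)$ lies in any given $D_\Pi$. The group $\mu(E)<T$ is the limit group of the family $u$.*
3. *Let $T$ be as in (2). Suppose that finitely many marked groups are given, and that for some $\Pi$ every point $q$ in $D_\Pi$ extends to a map from one of them to $\Gamma_q$. Then one of these groups has a marked homomorphism to a closure of $T$. In particular, this holds for the towers of any diagram of $U$.*

*Proof:* If $U$ had no diagram, we could apply lemma 4.3 to the set of all resolutions, and its conclusions (2) and (3) would contradict each other. So diagrams exist. Their complexities are well-ordered, so minimal ones exist.

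Let $\Delta$ be a minimal diagram, and let $\kappa$ be one of its classes, of complexity $c$. Let $\mathcal C$ consist of all the resolutions in the other classes of $\Delta$, together with all resolutions of complexity less than $c$. A diagram contained in $\mathcal C$ would be less complex than $\Delta$. So lemma 4.3 provides a family of pairs $(u,q)$.

Almost every $q$ factors through a single member $R=(T,r)$ of $\Delta$, and necessarily $R\in\kappa$. Let $r'$ be the rank of almost every $q$, so that $r'\le r$. If $T'$ is any tower that charts the family, then $q$ factors through $(T',r')$. This resolution is therefore not in $\mathcal C$, and its complexity is at least $c$.

Such a tower $T'$ exists, so $r'=r$. A deformation of $q$ of rank $r$ is then $q$ itself, so $T$ charts the family. The same inequality shows that $T$ is a minimal chart.

Let $\Delta'$ be another minimal diagram, and suppose that the two have different sets of classes. Choose $\kappa$ of largest complexity $c$ among the classes that occur in only one of them, say in $\Delta$. Consider the family constructed above. Almost every $q$ factors through some $R'\in\Delta'$, and $R'\notin\mathcal C$.

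The complexity of $R'$ is thus at least $c$. It is not larger, since $R'$ would then belong to a class of $\Delta$ other than $\kappa$. So $R'$ has rank $r$, and its tower is also a minimal chart of the family. Hence $R'$ is commensurable with $R$, and $\kappa$ occurs in $\Delta'$, a contradiction. This proves (1).

For (2) it remains to identify $\mu(E)$. By theorem 3.3 it is the limit group of $q$. If $q(w)=1$ then $u(w)=1$. Conversely, suppose that $u(w)=1$ almost everywhere. Lift the elements of $U$ that kill $w$ to $E/\langle\!\langle w\rangle\!\rangle$, and the others to $E$. This lifting $\Pi$ is thin, and almost every pair lies in $D_\Pi$. So $q(w)=1$ almost everywhere.

In (3), almost every $q$ extends to the same marked group, and theorem 3.3 applies. A point that factors through a resolution extends to its tower, which gives the last assertion. ∎

We call the finite set of classes in theorem 4.4 the *canonical diagram* $\Delta(U)$. Let us see what it is in the situation of [Se4]. The hypothesis below is the way in which a single ended diagram covers a set there, with the non-triviality of the edge groups made explicit.

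**Proposition 4.5.** *Let finitely many marked towers without free or closed floors be given. Suppose that every $u\in U$ extends to a homomorphism from one of them to $F$, which is not pinching on any surface and kills none of the groups $C$.*

*Then $\Delta(U)$ is given by the least complex finite sets of rank $0$ resolutions through which the elements of $U$ factor. The families in theorem 4.4 consist of elements of $U$, and each tower in part (2) of that theorem has a closure that receives a marked homomorphism from one of the given towers.*

*Proof:* Every deformation $\theta$ of one of the given extensions has image $F$, as we check floor by floor. On an abelian floor, $\theta(t)$ centralizes a non-trivial subgroup of $F$, and so lies in $F$. On a bounded floor, $\theta$ is not pinching and maps the boundary into $X_F$. So the surface can be homotoped into $X_F$, as in lemma 2.3.

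The extensions therefore form a thin lifting with $D_\Pi=\{(u,u):u\in U\}$. Lemma 4.3, applied to the set of rank $0$ resolutions, shows that $U$ has a diagram of rank $0$. The assertions now follow from theorem 4.4. ∎

The chain condition and the rank, which section 2 of [Se4] obtains for single ended sets, now hold in general.

**Corollary 4.6.** *If $U'\subset U$, then the complexity of $\Delta(U')$ is at most that of $\Delta(U)$, with equality only if $\Delta(U')=\Delta(U)$. Hence along any descending sequence of sets the canonical diagram is eventually constant. Every set has a countable ordinal rank, defined by*
$$\alpha(U)=\sup\{\alpha(U')+1\ :\ U'\subset U,\ \Delta(U')\ne\Delta(U)\}.$$

*Proof:* A diagram of $U$ is a diagram of $U'$, so the first assertion follows from theorem 4.4. The others hold because the complexities form a countable well-ordered set. ∎

**Corollary 4.7.** *The diagram $\Delta(U)$ is equivariant under all isomorphisms of pairs $(E,F)$. For a variety $U=\operatorname{Hom}(E,F)$ it does not depend on a generating set of $E$ or a basis of $F$. The variety consists precisely of the restrictions to $E$ of the admissible homomorphisms to $F$ from the towers of a minimal diagram.*

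*Proof:* No generating set enters definitions 3.1, 4.1 and 4.2. Every element of $U$ is such a restriction, and every such restriction lies in $\operatorname{Hom}(E,F)$. ∎

Finally, in the absence of abelian floors a class determines a group up to isomorphism.

**Corollary 4.8.** *Suppose that the resolutions in a class of $\Delta(U)$ have no abelian floors. Then there is a marked hyperbolic limit group $K$, unique up to marked isomorphism, that is a marked retract of every tower in the class and has no proper marked retract.*

*Proof:* Closures are trivial in this case. So the towers in the class are limit groups that admit marked homomorphisms to one another. Consider all marked limit groups that admit marked homomorphisms to and from these towers. By theorem 1.4 this collection has a member $K$ with no proper quotient in the collection.

Every marked homomorphism from $K$ to a member of the collection is injective, since its image is again a member. In particular $K$ is freely indecomposable relative to $\mu(E)$. It embeds in a tower that contains no $\mathbb Z^2$, so it is hyperbolic.

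Perin proved that if a torsion-free hyperbolic group is freely indecomposable relative to a non-cyclic subgroup, then every injective endomorphism that fixes this subgroup is an automorphism (section 4 in [Pe]). Hence every marked endomorphism of $K$ is an automorphism. It follows that $K$ is a marked retract of every member of the collection, and has no proper marked retract. Any other group with the stated properties belongs to the collection, so it retracts onto a copy of $K$ and is isomorphic to $K$. ∎
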